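\documentclass[pra,amsmath,amssymb,showkeys]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\nb}{\bar{n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact Landauer-B\"uttiker equation for interacting bosonic carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider interacting Bose particles flowing through a Bose-Hubbard chain between two Markovian reservoirs. We prove that the linear conductance exists and obeys an exact equation of the Landauer-B\"uttiker type: the chain conducts like a statistical mixture of ideal ballistic channels, with weights that do not depend on the coupling to the reservoirs. Any nonzero interaction keeps the conductance below the ballistic value, and at large density $\nb$ makes it decay at least as $1/\nb$. For an arbitrary bias we prove that the long-time current of interacting carriers is at most of order $\nb^{2/3}\ln\nb$, so that the linear law of noninteracting carriers breaks down. All upper bounds are uniform in the chain length.
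\end{abstract}

\keywords{ultracold atoms, Bose-Hubbard model, quantum transport, open quantum systems}

\maketitle

\section{Introduction}

Two-terminal transport of neutral particles is now studied in the laboratory both with cold atoms \cite{Krinner} and with photons in superconducting circuits \cite{Fedorov}. For Bose particles the basic model is a Bose-Hubbard chain whose end sites exchange particles, at a rate $\gamma$, with reservoirs of densities $\nb_1$ and $\nb_L$ \cite{Landi}. For noninteracting carriers Kolovsky, Denis, and Wimberger \cite{KDW} proposed a Landauer-B\"uttiker (LB) equation, which can be written as
\begin{equation}
\label{KDW}
j\simeq \Delta n\,G_0(\gamma,J)\int_{-\pi}^{\pi}\sin^2\!\kappa\,|t(\kappa)|^2\,\frac{\dd\kappa}{\pi}\;,
\qquad
G_0(\gamma,J)=\frac{\gamma J^2}{2(\gamma^2+J^2)}\;.
\end{equation}
Here $\Delta n=\nb_1-\nb_L$, $J$ is the hopping amplitude, and $t(\kappa)$ is the transmission amplitude of the scattering potential. The factor $G_0$ is the exact conductance of the uniform chain \cite{Asadian,KDW}, while in the presence of a scatterer Eq.~(\ref{KDW}) is an approximation. The noninteracting theory has since been extended to finite-temperature, non-Markovian reservoirs \cite{Muraev22} and to the distribution of the current \cite{Muraev26}.

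Much less is known for interacting carriers. The transport formula derived for fermions in Ref.~\cite{Jin} allows for interactions, but it contains the nonequilibrium Green function, whose dependence on $\gamma$ is unknown. For bosons, numerical studies find that interactions strongly reduce the current and turn ballistic transport into diffusion \cite{Pizorn,Kordas,Bychek,Muraev24,Review}. The closest rigorous result we know is due to Bols and De~Roeck \cite{Bols}. They showed that in the isolated chain the current is a time derivative, up to a remainder whose equilibrium norm is smaller than any inverse power of the density. As they point out, this gives no proof for a driven chain, where the occupation numbers are not under control.

The aim of this paper is to obtain an exact counterpart of Eq.~(\ref{KDW}) for any interaction and potential, and to prove that interactions suppress the current. The results are Eqs.~(\ref{LB}), (\ref{weak}), and (\ref{strong}) for small bias, and Eqs.~(\ref{half}) and (\ref{block}) for arbitrary bias. No semiclassical approximation or truncation of the Fock space is made.

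\section{Model and master equation}

The channel has $L\ge3$ sites and the Hamiltonian ($\hbar=1$)
\begin{equation}
H=H_0-\frac J2\sum_{l=1}^{L-1}\big(a_{l+1}^\dagger a_l+h.c.\big)\;,\qquad
H_0=\sum_{l=1}^L\Big[E_ln_l+\frac U2n_l(n_l-1)\Big]\;,
\end{equation}
with $J>0$ and arbitrary real $E_l$ and $U$. It conserves $N=\sum_ln_l$. As in Ref.~\cite{KDW}, we assume high-temperature reservoirs and equal contacts, so that
\begin{equation}
\label{master}
\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\gamma\sum_{\alpha=1,L}\mathcal L_\alpha\rho\;,\qquad
\mathcal L_\alpha=(\nb_\alpha+1)\mathcal D[a_\alpha]+\nb_\alpha\mathcal D[a_\alpha^\dagger]\;,
\end{equation}
where $\mathcal D[a]\rho=a\rho a^\dagger-\frac12\{a^\dagger a,\rho\}$. The jump rates grow linearly with $N$ and $\partial_t\langle N\rangle\le\gamma(\nb_1+\nb_L)$. Hence the evolution preserves the trace and keeps $\langle N\rangle$ finite at finite times \cite{CF}.

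The currents through the two contacts and their mean are
\begin{equation}
\label{currents}
j_1=\gamma(\nb_1-\langle n_1\rangle)\;,\qquad j_L=\gamma(\langle n_L\rangle-\nb_L)\;,\qquad
j=\frac{j_1+j_L}2=\frac\gamma2\big(\Delta n-\langle d\rangle\big)\;,
\end{equation}
where $d=n_1-n_L$. The current operator of a bond is $I_l=(J/2i)(a_l^\dagger a_{l+1}-h.c.)$.

For $U\neq0$ relaxation to a stationary state cannot be taken for granted. A highly populated inner site is detuned from its neighbors and decays very slowly, a difficulty familiar from anharmonic oscillator chains \cite{HM}. We therefore work with the time average
\begin{equation}
\label{abel}
\rho_\lambda=\lambda\int_0^\infty e^{-\lambda t}\rho(t)\,\dd t\;,\qquad
\mathcal L\rho_\lambda=\lambda[\rho_\lambda-\rho(0)]\;,
\end{equation}
and study the limit $\lambda\to0$.

\section{Linear response}

\subsection{Stationary density matrix}

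Let $\nb_{1,L}=\nb\pm\Delta n/2$ with $\nb>0$, and put
\begin{equation}
z=\frac{\nb}{\nb+1}\;,\qquad q=1-z\;,\qquad \chi=\nb(\nb+1)\;.
\end{equation}
At zero bias $\rho_0=q^Lz^N$ is stationary for any $U$ \cite{Pizorn}. Hermitian operators that commute with $N$ form a real Hilbert space with the scalar product $(X,Y)=\Tr\rho_0XY$. On this space we define
\begin{equation}
AX=i[H,X]\;,\qquad K_\alpha X=-\mathcal L_\alpha^\dagger X\;,\qquad K=K_1+K_L\;,
\end{equation}
where $\mathcal L_\alpha^\dagger$ is the Heisenberg-picture dissipator at zero bias. The map $A$ is antisymmetric. From $a_\alpha\rho_0=z\rho_0a_\alpha$ it follows that $\mathcal L_\alpha(\rho_0X)=-\rho_0K_\alpha X$, that $K_\alpha$ is symmetric, and that
\begin{equation}
\label{form}
(X,K_\alpha X)=(\nb+1)\Tr\rho_0[a_\alpha,X]^\dagger[a_\alpha,X]\ge0\;.
\end{equation}
We shall need the elementary relations
\begin{equation}
\label{elem}
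K_1n_1=n_1-\nb\;,\quad An_1=-I_1\;,\quad K_1I_1=\tfrac12I_1\;,\quad
\|n_1-\nb\|^2=\chi\;,\quad \|I_1\|^2=\tfrac12J^2\chi\;,
\end{equation}
and their mirror images. In particular, $Kd=d$ and $Ad=-I_1-I_{L-1}$.

We start from $\rho_0$, switch on the bias, and write $\rho=\rho_0(1+\varphi\,\Delta n/2\chi)$. Since $(\mathcal D[a_\alpha]+\mathcal D[a_\alpha^\dagger])\rho_0=\rho_0(n_\alpha-\nb)/\chi$, the first order of Eq.~(\ref{master}) reads $\partial_t\varphi=-(\gamma K+A)\varphi+\gamma d$. Its average (\ref{abel}) with $\lambda=\gamma\eta$ is
\begin{equation}
\label{lin}
[\gamma(K+\eta)+A]\varphi_\eta=\gamma d\;.
\end{equation}
In Appendix~\ref{appA} we prove, without assuming a spectral gap, that $\varphi_\eta$ has a limit $\varphi$ for $\eta\to0$. The convergence holds in scalar products with any operator that grows at most polynomially with $N$, and $\varphi$ is the unique stationary first-order correction. The linear conductance $G$, i.e., the coefficient of $\Delta n$ in the current (\ref{currents}), is thus well defined:
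\begin{equation}
\label{Gdef}
G=\frac\gamma2\Big[1-\frac{(d,\varphi)}{2\chi}\Big]=\frac{\gamma}{4\chi}\,(d,w)\;,\qquad w=d-\varphi\;.
\end{equation}

\subsection{Landauer-B\"uttiker equation}

To separate the contacts from the channel we adapt the spectral method used for composite media \cite{GP} and for advection-diffusion \cite{AM}. Let
\begin{equation}
Q=(K+\eta)^{-1/2}\;,\qquad B=QAQ\;.
\end{equation}
The operator $B$ does not contain $\gamma$. It is skew-adjoint, and Eq.~(\ref{lin}) is solved by $\varphi_\eta=\gamma Q(\gamma+B)^{-1}Qd$, see Appendix~\ref{appA}. Denote by $\nu_\eta$ the spectral measure of $(-B^2)^{1/2}$ in the unit vector $d/\sqrt{2\chi}$. Because $Qd=d/\sqrt{1+\eta}$, we have
\begin{equation}
\label{spec}
(d,\varphi_\eta)=(\varphi_\eta,(K+\eta)\varphi_\eta)=\frac{2\chi}{1+\eta}\int\frac{\gamma^2}{\gamma^2+x^2}\,\dd\nu_\eta(x)\;,
\end{equation}
and Eq.~(\ref{elem}) gives
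\begin{equation}
\int x^2\,\dd\nu_\eta=\frac{\|Bd\|^2}{2\chi}\le\frac{(Ad,K^{-1}Ad)}{2\chi}=J^2\;.
\end{equation}
By this bound every sequence $\eta\to0$ has a subsequence along which $\nu_\eta$ converges to a probability measure. All such limits have the same Stieltjes transform, because the left-hand side of Eq.~(\ref{spec}) converges for every $\gamma$. Hence there is a single limit $\nu$, and Eq.~(\ref{Gdef}) becomes
\begin{equation}
\label{LB}
G(\gamma)=\int_0^\infty G_0(\gamma,x)\,\dd\nu(x)\;,\qquad
\int\dd\nu=1\;,\qquad \int x^2\,\dd\nu\le J^2\;.
\end{equation}
This is the exact LB equation. The chain conducts like a mixture of ideal channels with hopping amplitudes $x$. The length, potential, interaction, and density enter only through $\nu$, and the contacts only through the known function $G_0$.

For $U=0$ the current is linear in the bias, so that Eq.~(\ref{LB}) holds for any $\Delta n$. The approximation (\ref{KDW}) amounts to a measure concentrated at $x=0$ and $x=J$. For comparison, the algebraic solution for a point-like scatterer of strength $F$ in Appendix~B of Ref.~\cite{KDW} is
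\begin{equation}
G=\frac{\gamma J^2(\gamma^2+J^2)}{2[(\gamma^2+J^2)^2+4F^2\gamma^2]}\;.
\end{equation}
Partial fractions bring it to the form (\ref{LB}), with two channels $x_\pm=\sqrt{J^2+F^2}\pm F$ of weights $x_\mp/(x_++x_-)$.

Two consequences of Eq.~(\ref{LB}) require no further knowledge of $\nu$. (i) Since $G_0$ is increasing and concave in $x^2$, Jensen's inequality gives
\begin{equation}
\label{limit}
0<G\le G_0(\gamma,J)\;,
\end{equation}
where strict positivity is shown in Appendix~\ref{appA}. Thus $G/G_0$ plays the role of a transmission probability also for interacting carriers. (ii) For $\gamma'>\gamma$ the integrand, and hence $G$, satisfies
\begin{equation}
\frac{\gamma}{\gamma'}\le\frac{G(\gamma')}{G(\gamma)}\le\frac{\gamma'}{\gamma}\;.
\end{equation}
This holds for every $L$. Whether a long chain is ballistic, diffusive, or subdiffusive therefore cannot depend on $\gamma$.

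\subsection{Resistance due to interactions}

Next we bound $G$ by means of trial operators, in the spirit of the variational estimates for oscillator chains with bulk noise \cite{BO}. Let $w_\eta=d-\varphi_\eta$. The first equality in Eq.~(\ref{spec}) and $Kd=d$ imply
\begin{equation}
\label{energy}
(w_\eta,K_1w_\eta)+(w_\eta,K_Lw_\eta)\le(d,w_\eta)\longrightarrow4\chi G/\gamma\;.
\end{equation}
On the other hand, the stationary equation is $(\gamma K+A)w=Ad$. For every polynomially bounded $u$ it gives
\begin{equation}
\label{test}
((A-\gamma K)u,w)=(u,I_1+I_{L-1})\;.
\end{equation}
The right-hand side vanishes if $u$ is real in the Fock basis. The choice $u=N$ gives $(n_1+n_L-2\nb,w)=0$. Using this, the choice $u=n_1$, and Eq.~(\ref{Gdef}), we find that each of the operators
\begin{equation}
\label{Ys}
Y=\gamma(n_1-\nb)\;,\qquad Y=-I_1\;,\qquad Y=-I_1+(A-\gamma K)u\quad(u\ \text{real})
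\end{equation}
has the same overlap $(Y,w)=2\chi G$. Their mirror images have the overlap $-2\chi G$.

At each end $\alpha$ we select a family of such operators that are mutually orthogonal with respect to $(\cdot\,,K_\alpha^{-1}\cdot)$. Bessel's inequality gives $\sum_Y(Y,w_\eta)^2/(Y,K_\alpha^{-1}Y)\le(w_\eta,K_\alpha w_\eta)$. Inserting this into Eq.~(\ref{energy}) we obtain a law of series resistances,
\begin{equation}
\label{series}
\frac1G\ge\sum_{\alpha=1,L}\sum_Y\frac{\gamma\chi}{(Y,K_\alpha^{-1}Y)}\;.
\end{equation}
The first two operators in Eq.~(\ref{Ys}) contribute $1/\gamma$ and $\gamma/J^2$ per end, which adds up to $1/G_0$.

The third operator detects the interaction. In Appendix~\ref{appB} we evaluate it for two choices of $u$, both acting only on the two outermost sites. The first choice yields
\begin{equation}
\label{weak}
\frac1G\ge\frac1{G_0}+\frac{\gamma}{J^2}\sum_{\alpha=1,L}\frac{6U^2\chi}{D_\alpha}\;,\qquad
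D_\alpha=J^2+\tfrac94\gamma^2+[\epsilon_\alpha+U(2\nb+1)]^2+\tfrac{28}5U^2\chi\;,
\end{equation}
where $\epsilon_1=E_1-E_2$ and $\epsilon_L=E_L-E_{L-1}$. Thus no length and no potential can restore perfect transmission when $U\ne0$. The second choice yields
\begin{equation}
\label{strong}
\frac1G\ge\frac2\gamma+\frac{2\gamma}{J^2}
\left[\frac{9\sqrt{\gamma^2+3J^2}}{|U|(\nb+1)}+\frac2{(\nb+1)^3}\right]^{-1} ,
\end{equation}
which contains neither $L$ nor the $E_l$. For $U\neq0$ the conductance therefore vanishes at least as $1/\nb$, whereas for $U=0$ it does not depend on the density. In a bound valid for all lengths this exponent cannot be improved: for the uniform three-site chain we also prove that $G\ge c/\nb$ at large $\nb$, with $c>0$.

\section{Finite bias}
\label{sec:bias}

We now allow any $\nb_1>\nb_L\ge0$, including a pure sink, $\nb_L=0$. We start from the empty chain and take all averages in the state $\rho_\lambda$, which commutes with $N$. The bounds below hold for every limit point of $j$ as $\lambda\to0$. Setting $\lambda=0$ in the proofs shows that they also hold in any stationary state with finite $\langle N\rangle$. (The part of such a state that commutes with $N$ is stationary and carries the same current.)

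The particle balance reads
\begin{equation}
\label{balance}
0\le\lambda\langle N\rangle=j_1-j_L\le\gamma(\nb_1+\nb_L)\;.
\end{equation}
It shows that the occupations $\sigma_\alpha=\langle n_\alpha\rangle$ of the end sites do not exceed $2\nb_1$. It also shows that the entropy $S$ of $\rho_\lambda$, which is at most $L[1+\ln(1+\langle N\rangle/L)]$, satisfies $\lambda S\to0$.

Next we use the entropy balance \cite{Spohn}. Let $p_i$ and $|i\rangle$ be the eigenvalues and eigenvectors of $\rho_\lambda$, with $|0\rangle$ the vacuum, and let
\begin{equation}
W^\alpha_{ik}=\gamma(\nb_\alpha+1)|\langle i|a_\alpha|k\rangle|^2+\gamma\nb_\alpha|\langle i|a^\dagger_\alpha|k\rangle|^2\;,\qquad
s_\alpha=\sum_{i,k}W^\alpha_{ik}\,p_k\ln\frac{p_k}{p_i}\;.
\end{equation}
The Hamiltonian drops out of the diagonal elements of Eq.~(\ref{abel}). These state that $p$ is stationary for the classical rates $W_{ik}=W^1_{ik}+W^L_{ik}+\lambda\delta_{i0}$, whose total flux is finite. Hence $\sum_{i,k}W_{ik}p_k(h_k-h_i)=0$ for the bounded function $h_i=\ln(p_i+\varepsilon)$. Since $p_k(h_k-h_i)\ge-p_i$ and $\sum_{i,k}W^\alpha_{ik}p_i<\infty$, Fatou's lemma applies as $\varepsilon\to0$ and gives
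\begin{equation}
\label{entropy}
s_1+s_L\le\lambda S\;.
\end{equation}
Put $\ell(\sigma)=\ln(1+1/\sigma)$. The log-sum inequality, applied separately to loss and gain, gives
\begin{equation}
\label{logsum}
s_\alpha\ge\gamma(\nb_\alpha-\sigma_\alpha)\,\ell(\sigma_\alpha)\ge-\gamma\;.
\end{equation}
Single-mode inequalities of this kind appear in Ref.~\cite{HKV}.

Take a sequence $\lambda\to0$ along which $\sigma_1$ and $\sigma_L$ converge. In the limit,
\begin{equation}
j_L\le j_1\;,\qquad j_1\ell(\sigma_1)\le j_L\ell(\sigma_L)\;.
\end{equation}
(By Eqs.~(\ref{entropy}) and (\ref{logsum}), $\sigma_\alpha\to0$ is possible only if $\nb_\alpha=0$, and then $j_\alpha\ell(\sigma_\alpha)\to0$.) If $j_L<0$, these relations give $j_1<0$ and $\sigma_1\le\sigma_L$, which contradicts $\sigma_L<\nb_L<\nb_1<\sigma_1$. If $j_L=0$ they give $j_1=0$, and if $j_L>0$ they give $\sigma_1\ge\sigma_L$. By Eq.~(\ref{currents}), therefore,
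\begin{equation}
\label{half}
0\le j\le\frac{\gamma}{2}\Delta n=\Big(1+\frac{\gamma^2}{J^2}\Big)G_0\,\Delta n\;.
\end{equation}
For weak contacts, $\gamma\ll J$, the limit (\ref{limit}) thus survives at any bias up to a small correction.

At large density the interacting chain stays far below this value. Let $U\ne0$, $|E_l|\le E_{\max}$, and $\nb_1\ge2$. In Appendix~\ref{appC} we prove that
\begin{equation}
\label{block}
j\le C\,\nb_1^{2/3}\ln\nb_1\;,
\end{equation}
where $C$ depends on $J$, $\gamma$, $U$, and $E_{\max}$, but not on $L$, $\nb_1$, or $\nb_L$. The mechanism is the following. A hop across the first bond is resonant only if $n_1\approx n_2$. The entropy balance forces the distribution of $n_1-n_2$ to be broad, so that resonances are rare. Nonresonant hops carry little current, even if the inner sites become arbitrarily highly populated.

For a fixed ratio $\nb_L/\nb_1<1$, Eq.~(\ref{block}) shows that the effective transmission $j/(G_0\Delta n)$ tends to zero as the density grows. No equation of the form (\ref{KDW}) with a nonzero, density-independent transmission can therefore hold for $U\ne0$.

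\section{Conclusions}

We extended the bosonic LB equation to interacting carriers. The linear conductance of any Bose-Hubbard channel is an average of ballistic conductances over a measure that does not depend on the contacts. For $U\ne0$ it lies strictly below the ballistic value and decays at least as the inverse density. The suppression of the current persists at arbitrary bias, uniformly in the chain length.

Several problems remain open. For $U\ne0$ Eq.~(\ref{LB}) describes the first order in the bias, taken before the long-time limit. At finite bias we bounded the time-averaged current but did not prove that a stationary state exists, and we do not claim that the exponent $2/3$ is optimal. Our bounds do not establish the $1/L$ law seen numerically \cite{Bychek}. Finally, like Ref.~\cite{KDW}, the analysis is restricted to the high-temperature master equation (\ref{master}).

\appendix

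\section{Stationary limit of the linearized master equation}
\label{appA}

An operator commuting with $N$ is a sequence of finite matrices $X_N$. The map $A$ acts within each block, while $K$ also couples neighboring blocks, with norm $O(N+1)$. Both are therefore defined block by block on any sequence. Let $\mathcal F$ be the space of sequences with finitely many nonzero blocks, and write $x_+=\max(x,0)$.

\emph{Skew-adjointness.} Suppose that $\|X\|<\infty$ and $(\eta+K+cA)X=0$ for some real $c$. Take the scalar product with $\theta^2X$, where $\theta_N=(1-N/M)_+$. The term with $A$ vanishes, and
\begin{equation}
\eta\|\theta X\|^2+(\theta X,K\theta X)=-\sum_N(\theta_N-\theta_{N+1})^2(X_{N+1},KX_N)=O(M^{-1})\|X\|^2\;.
\end{equation}
Letting $M\to\infty$ gives $X=0$. Hence $(\eta+K+cA)\mathcal F$ is dense for every real $c$. For $c=0$ this says that $K$ is essentially self-adjoint on $\mathcal F$. For $c=\pm1/\gamma$ it says that $\gamma\pm B$ have dense range on the dense domain $Q^{-1}\mathcal F$, so that the closure of $B$ is skew-adjoint. Testing against $\mathcal F$ shows that $\gamma Q(\gamma+B)^{-1}Qd$ solves Eq.~(\ref{lin}), and by the above it is the only solution of finite norm. Truncation in $N$ shows that $d$ lies in the domain of $B$.

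\emph{Uniform estimate.} We propagate an estimate from the contact into the chain by commutators, as is done for classical oscillator chains \cite{EPR}. Call a family $X_\eta$ of operators, each changing $N$ by the same fixed amount, \emph{tempered} if its Hilbert-Schmidt norm on the $N$-particle sector is at most $C(N+1)^kz^{-N/2}$, with $C$ and $k$ independent of $\eta\in(0,1]$. Here the constants may depend on $L$. Sums, adjoints, and products with polynomials in $a_l$ and $a_l^\dagger$ preserve this property.

By Eqs.~(\ref{spec}) and (\ref{form}), $\eta\varphi_\eta$, $[a_1,\varphi_\eta]$, and $[a_L,\varphi_\eta]$ are tempered. So is $K\varphi_\eta$, because $2\mathcal D^\dagger[a]X=a^\dagger[X,a]+[a^\dagger,X]a$. By Eq.~(\ref{lin}), so is $[H,\varphi_\eta]$. Now use
\begin{equation}
\label{jacobi}
[a_l,H]=(E_l+Un_l)a_l-\tfrac J2(a_{l-1}+a_{l+1})\;,\qquad
[[a_l,H],X]=[a_l,[H,X]]-[H,[a_l,X]]\;,
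\end{equation}
with $a_0=0$. By induction on $l$ all $[a_l,\varphi_\eta]$ are tempered, and hence so are all $[a_l^\dagger a_m,\varphi_\eta]$.

The operators $a_l^\dagger a_m$ represent the Lie algebra of $U(L)$ irreducibly in each sector. The sum $\sum_{l,m}\|[a_l^\dagger a_m,X_N]\|_{\rm HS}^2$ is the quadratic form of the Casimir operator acting on matrices. Its eigenvalues are nonnegative integers, and its kernel consists of the multiples of the identity. It therefore bounds the squared norm of the traceless part of $X_N$. Thus $\varphi_\eta=c_\eta(N)+$ (tempered) with a scalar function $c_\eta$. Then $[a_1,c_\eta(N)]=[c_\eta(N+1)-c_\eta(N)]a_1$ is tempered, and by summation so is $c_\eta(N)-c_\eta(0)$. The scalar product of Eq.~(\ref{lin}) with the identity gives $\Tr\rho_0\varphi_\eta=0$, which bounds $c_\eta(0)$. Hence $\varphi_\eta$ is tempered, and
\begin{equation}
\label{tail}
\Tr|(\rho_0\varphi_\eta)_N|\le C(N+1)^kz^{N/2}\;.
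\end{equation}
Every sequence $\eta\to0$ thus has a subsequence that converges in each block. By Eq.~(\ref{tail}) it also converges in scalar products with polynomially bounded operators. The limit solves Eq.~(\ref{lin}) with $\eta=0$.

\emph{Uniqueness.} We use an irreducibility argument, cf.~Ref.~\cite{Frigerio}. The difference $\delta$ of two first-order corrections $\rho_0\varphi$ is Hermitian and traceless, has $\Tr N|\delta|<\infty$, and obeys $\mathcal L\delta=0$ at zero bias. Write $\delta=\delta_+-\delta_-$ for its positive and negative parts, and let $P$ project on the range of $\delta_+$. Summing over the four jump operators $V$,
\begin{equation}
0=\Tr P\mathcal L\delta=-\sum_V\big[\Tr(1-P)V\delta_+V^\dagger+\Tr PV\delta_-V^\dagger\big]\;.
\end{equation}
Hence $(1-P)VP=0$ for each $V$, so that $P$ commutes with $a_1$, $a_L$, and their adjoints. The equation $(1-P)(\mathcal L\delta)P=0$ then reduces to $h\delta_++\delta_-h=0$, where $h=(1-P)HP$. Multiplying by $h^\dagger$ and taking the trace in each block gives $h=0$. So $P$ commutes with $H$ and, by Eq.~(\ref{jacobi}), with all $a_l$. Therefore $P=0$ or $P=1$, and the traceless operator $\delta$ vanishes. This proves that $\varphi_\eta$ converges.

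\emph{Positivity.} If $G=0$, Eqs.~(\ref{energy}) and (\ref{form}) give $[a_1,w]=[a_L,w]=0$. Then $Kw=0$ and $A\varphi=0$. The operator $\varphi-N$ commutes with $a_1$ and $H$, and by Eq.~(\ref{jacobi}) with $a_L$. This contradicts $[a_L,\varphi-N]=-2a_L$.

\section{Trial operators for the first bond}
\label{appB}

Let $X_f=a_1^\dagger f(n_1,n_2)a_2$, $m=n_1-n_2$, and $\Omega=\epsilon_1+Um$. We use the differences $\nabla h(n)=h(n+1)-h(n)$ and $\partial h(n)=(n+1)h(n)-nh(n-1)$, with a subscript indicating the site. The canonical commutation relations give
\begin{align}
&[H_0,X_f]=X_{\Omega f}\;,\qquad
[a_1^\dagger a_2,X_f]=a_1^{\dagger2}(\nabla_2f-\nabla_1f)a_2^2\;,\nonumber\\
&[a_2^\dagger a_1,X_f]=(n_1+1)n_2f(n_1,n_2-1)-n_1(n_2+1)f(n_1-1,n_2)\;,\nonumber\\
&[a_1,X_f]=(\partial_1f)a_2\;,\qquad [a_1^\dagger,X_f]=-a_1^{\dagger2}(\nabla_1f)a_2\;,\nonumber\\
&[a_2,X_f]=a_1^\dagger(\nabla_2f)a_2^2\;,\qquad [a_2^\dagger,X_f]=-a_1^\dagger\partial_2f\;.
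\label{comm}
\end{align}
They also give $K_1[(a_1^\dagger)^{r-1}h(n_1)]=(a_1^\dagger)^{r-1}(M_rh)(n_1)$, where
\begin{equation}
M_rh(n)=\tfrac{r-1}2h(n)-\nb(n+r)\nabla h(n)+(\nb+1)n\nabla h(n-1)\;.
\end{equation}
This birth-death operator is symmetric with respect to $p_r(n)=\binom{n+r-1}{n}q^rz^n$. Its eigenfunctions are the Meixner polynomials of degree $k=0,1,\dots$, with eigenvalues $k+(r-1)/2$ \cite{KM}. Denote the average over $p_r$ by $\E_r$, and that over $p_r(n_1)p_s(n_2)$ by $\E_{rs}$. Then
\begin{equation}
\label{ids}
\E_2\,hM_2h=\tfrac12\E_2h^2+2\chi\E_3(\nabla h)^2\;,\qquad
\E_1(\partial h)^2=\E_2h^2+2\chi\E_3(\nabla h)^2\;.
\end{equation}
The first identity is a summation by parts. The second follows from $[(n+1)x-ny]^2=(n+1)x^2-ny^2+n(n+1)(x-y)^2$.

In Eq.~(\ref{Ys}) we take $u=-\frac J2(X_\Phi+h.c.)$ with a real function $\Phi$. The diagonal commutator in Eq.~(\ref{comm}) cancels against its conjugate, leaving
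\begin{equation}
Y=\frac J2\Big\{\gamma X_{M_2\Phi}+iX_{1-\Omega\Phi}
+\frac{iJ}2\big[a_1^{\dagger2}(\nabla_2\Phi-\nabla_1\Phi)a_2^2+a_1^\dagger a_3^\dagger(\nabla_2\Phi)a_2^2-a_1^\dagger(\partial_2\Phi)a_3\big]\Big\}+h.c.
\end{equation}
Here and below $M_r$ acts on $n_1$. The five terms are orthogonal, also with respect to $K_1^{-1}$: the first is real, and the others are imaginary and shift the occupation numbers in different ways. With $|h|_{rs}^2=\E_{rs}\,hM_r^{-1}h$ we obtain $(Y,K_1^{-1}Y)=\frac12\chi J^2\,\Xi$, where
\begin{equation}
\label{Xi}
\Xi=\gamma^2\E_{22}\Phi M_2\Phi+|1-\Omega\Phi|_{22}^2
+\frac{J^2}4\Big[4\chi|\nabla_2\Phi-\nabla_1\Phi|_{33}^2+2\chi|\nabla_2\Phi|_{23}^2+|\partial_2\Phi|_{21}^2\Big]\;.
\end{equation}
This operator contributes $2\gamma/(J^2\Xi)$ to Eq.~(\ref{series}). It is always orthogonal to $n_1-\nb$.

\emph{Proof of Eq.~(\ref{weak}).} For $U=0$ this is Eq.~(\ref{limit}). Otherwise let $\xi_l=n_l-2\nb$, so that $\E_2\xi=0$ and $\E_2\xi^2=2\chi$, and take $\Phi=\xi_1/(2U\chi)$. Then
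\begin{equation}
2U\chi(\Omega\Phi-1)=[\epsilon_1+U(2\nb+1)]\xi_1-U\xi_1\xi_2+UP_2\;,\qquad
P_2=\xi_1^2-(2\nb+1)\xi_1-2\chi\;.
\end{equation}
This function has zero mean, so $Y$ is orthogonal to $I_1$ and all three operators (\ref{Ys}) may be used. We have $M_2\xi_1=\frac32\xi_1$, $M_2P_2=\frac52P_2$, and $\E_2P_2^2=12\chi^2$. Equation~(\ref{Xi}) becomes
\begin{equation}
(2U\chi)^2\,\Xi=3\gamma^2\chi+\tfrac43[\epsilon_1+U(2\nb+1)]^2\chi+\big(\tfrac83+\tfrac{24}5\big)U^2\chi^2+\tfrac43J^2\chi=\tfrac43\chi D_1\;,
\end{equation}
which gives Eq.~(\ref{weak}).

\emph{Proof of Eq.~(\ref{strong}).} We now use the first and third operators (\ref{Ys}). Let $\Phi$ depend only on $m$, and suppose that $1-\Omega\Phi=\Psi(m+1)-\Psi(m)$. Denote by $S_0$, $S_1$, and $S_2$ the sums of $\Phi^2$, $(\nabla\Phi)^2$, and $\Psi^2$ over all integers $m$. Since $p_r$ is a convolution power of $p_1$, we have $p_r\le q$, and so $\E_{rs}h(m)^2\le q\sum_mh(m)^2$. Summation by parts in $n_1$ gives, for any $h(n_1,n_2)$,
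\begin{equation}
\E_{22}[(1-\Omega\Phi)h]=-q\,\E_{12}[\Psi(m)\partial_1h]+q\,\E_{22}[\Psi(m+1)h]\;.
\end{equation}
By Eq.~(\ref{ids}) each term on the right is at most $q(2qS_2\,\E_{22}hM_2h)^{1/2}$ in modulus. Hence $|1-\Omega\Phi|_{22}^2\le8q^3S_2$. The first term of Eq.~(\ref{Xi}) is at most $\gamma^2(\frac12qS_0+2\nb S_1)$. Since $M_3\ge1$ and $M_2\ge\frac12$, the three terms in the bracket are at most $16\nb S_1$, $4\nb S_1$, and $2qS_0+4\nb S_1$. With $\Gamma^2=\gamma^2+3J^2$,
\begin{equation}
\label{Xibound}
\Xi\le\tfrac12\Gamma^2qS_0+2\Gamma^2\nb S_1+8q^3S_2\;.
\end{equation}

For $0\le t\le\pi$ let $v(t)=\int_0^t4\sin^2(t'/2)\,\dd t'$. Concavity of the sine gives $v(t)\ge2\pi(t/\pi)^3$. Choose $1\le y\le q^{-3}$, put $k(t)=[1-v(t)/(2\pi q^3y)]_+$ and $x=\Omega/U$, and define
\begin{equation}
\Phi=\frac1U\int_0^\pi k(t)\sin(tx)\,\dd t\;,\qquad
\Psi=-\int_0^\pi\frac{k'(t)}{2\sin(t/2)}\sin\big[t(x-\tfrac12)\big]\,\dd t\;.
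\end{equation}
Since $k(0)=1$ and $k(\pi)=0$, both $1-\Omega\Phi$ and $\nabla\Psi$ equal $-\int_0^\pi k'\cos(tx)\,\dd t$, as required. The function $k$ vanishes for $t\ge\pi qy$. Parseval's identity gives, for any $\epsilon_1$,
\begin{equation}
S_0=\frac\pi{U^2}\int k^2\dd t\le\frac{\pi^2qy}{U^2}\;,\quad
S_1=\frac\pi{U^2}\int k^2v'\dd t=\frac{2\pi^2q^3y}{3U^2}\;,\quad
S_2=\pi\int\frac{k'^2}{v'}\dd t=\frac1{2q^3y}\;.
\end{equation}
With $g=|U|(\nb+1)$ and $11\pi^2/6<20$, Eq.~(\ref{Xibound}) becomes $\Xi\le20\Gamma^2y/g^2+4/y$. For $g\ge2\Gamma$ we take $y=\min(g/2\Gamma,q^{-3})$ and find $\Xi\le18\Gamma/g+4q^3$. For $g<2\Gamma$ the choice $\Phi=0$ gives $\Xi=2$, which obeys the same bound. This proves Eq.~(\ref{strong}).

\emph{Optimality of the exponent.} Let $L=3$ and $E_l=0$, with $J$, $\gamma$, and $U$ fixed and $\nb\to\infty$. Put $b=\lceil\nb^{2/3}\rceil$ and $f(m)=(1-|m|/b)_+$. In Eq.~(\ref{test}) we take the imaginary operator $u=i(X_f-X_f')+h.c.$, where the prime interchanges sites 1 and 3. The right-hand side of Eq.~(\ref{test}) is then $-2J\chi\E_{22}f$. With $Z=(A-\gamma K)u$, the Cauchy-Schwarz inequality and Eq.~(\ref{energy}) give
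\begin{equation}
\label{lower}
G\ge\frac{\gamma J^2\chi(\E_{22}f)^2}{(Z,K^{-1}Z)}\;.
\end{equation}
Since $p_2(n)\ge c/\nb$ for $\nb\le n\le3\nb$, we have $\E_{22}f\ge c'\nb^{-1/3}$.

The off-diagonal terms of $Z$ are estimated at each end by Eq.~(\ref{Xibound}), using $K\ge K_\alpha$, with $f$ in place of $\Phi$ and $\Omega f$ in place of $1-\Omega\Phi$. The function $\Omega f$ is odd, so it equals $\nabla\Psi$ with $\Psi$ supported in $|m|\le b$ and $|\Psi|\le|U|b^2$. Thus $S_0=O(b)$, $S_1=2/b$, and $S_2=O(b^5)$, and these terms contribute $O(\chi\nb^{1/3})$ to the denominator.

The diagonal part of $Z$ is $J[a_2^\dagger a_1,X_f]$ minus its mirror image. Its average over $n_1$ and $n_3$ vanishes, and on such operators $K\ge1$. By Eq.~(\ref{comm}) the commutator equals $n_1n_2[f(m+1)-f(m-1)]+n_2f(m+1)-n_1f(m-1)$, with squared norm $O(\nb^3S_1+\nb S_0)=O(\chi\nb^{1/3})$. Equation~(\ref{lower}) now gives $G\ge c''/\nb$.

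\section{Bound on the current at large density}
\label{appC}

In this appendix $\nb\equiv\nb_1$ and $\rho\equiv\rho_\lambda$, with $\lambda\le\gamma$ sufficiently small. The constants $C$ depend only on $J$, $\gamma$, $U$, and $E_{\max}$. By Eq.~(\ref{half}) it suffices to consider large $\nb$. We write $a^\#$ for $a$ or $a^\dagger$, and use the ramp $\theta(x)=\min[1,(x-1)_+]$.

\emph{Effect of the reservoir.} Let $T=\sqrt{\nb+1}\,a_1\sqrt\rho-\sqrt{\nb}\,\sqrt\rho\,a_1$. In $s_1$ we pair each loss term with the reverse gain term, and use $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$ with $x=(\nb+1)p_k$ and $y=\nb p_i$. This gives
\begin{equation}
s_1\ge j_1\ell(\nb)+4\gamma\|T\|_{\rm HS}^2\;.
\end{equation}
By Eqs.~(\ref{entropy}) and (\ref{logsum}), $s_1\le\gamma+\lambda S$. We saw in Sec.~\ref{sec:bias} that all limit points of $j_1$ are nonnegative. Hence $\|T\|_{\rm HS}\le1$ for small $\lambda$, and
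\begin{equation}
\label{Lambda}
\Lambda\equiv(\nb+1)a_1\rho-\nb\rho a_1=\sqrt{\nb+1}\,T\sqrt\rho+\sqrt{\nb}\,\sqrt\rho\,T\;,\qquad
\Tr|\Lambda|\le2\sqrt{\nb+1}\;.
\end{equation}
The dissipator can be written as $\mathcal L_1\rho=\frac12[\Lambda,a_1^\dagger]+h.c.$ Let $X$ be a bounded number-conserving operator that does not act on site $L$, vanishes for large $n_1$, and has $[H,X]=O(N+1)$. Multiplying Eq.~(\ref{abel}) by $X$ and taking the trace, we get
\begin{equation}
\label{key}
|\langle[H,X]\rangle|\le2\lambda\|X\|+\gamma\sqrt{\nb+1}\,\big(\|[a_1,X]\|+\|[a_1^\dagger,X]\|\big)\;.
\end{equation}
From here on $\|\cdot\|$ is the operator norm.

\emph{Highly populated inner sites.} We have no bound on $\langle n_l\rangle$ inside the chain, and the following estimate replaces it. Call $O$ an $(l,k,R)$-shift if it has three properties. It acts only on the sites $1,\dots,l$. It maps each Fock state $|\mathbf n\rangle$ to a multiple of $|\mathbf n+\mathbf v\rangle$, with a fixed $\mathbf v$ such that $\sum_i|v_i|\le k$. It annihilates the states with $n_1+\dots+n_l>R$. We claim that, for all $l<L$ and integers $k\ge1$ and $R\ge\max(\nb,k)$,
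\begin{equation}
\label{shift}
|\langle Oa_{l+1}^\#\rangle|\le C_*\sqrt{kR}\,\|O\|\;,
\end{equation}
where $C_*$ depends only on $J$, $\gamma$, $U$, and $E_{\max}$.

We may assume that $\|O\|=1$ and that $Oa^\#_{l+1}$ conserves $N$, since otherwise its average is zero. For $l=L-1$ the claim follows from $\langle n_L\rangle\le2\nb$. We proceed by downward induction on $l$.

Write $n=n_{l+1}$ and $n_*=ckR$, with an integer $c\ge6+4E_{\max}/|U|$ to be fixed below. The part $Oa^\#_{l+1}[1-\theta(n/n_*)]$ has norm at most $\sqrt{2n_*}$. Let $\omega(\mathbf n)$ be the change of $H_0$ caused by $Oa^\#_{l+1}$. It equals $\pm Un$ plus a term that does not depend on $n$ and is at most $kR(2E_{\max}+3|U|)\le|U|n_*/2$ in modulus. Hence $|\omega|\ge|U|n/2$ for $n\ge n_*$, and we can define
\begin{equation}
X=Oa_{l+1}^\#\,\frac{\theta(n/n_*)}{\omega}\;,\qquad [H_0,X]=Oa_{l+1}^\#\,\theta(n/n_*)\;.
\end{equation}
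The matrix elements of $X$ vanish for $n\le n_*$. They are at most $Cn^{-1/2}$, and they change by at most $Cn^{-3/2}$ when $n$ changes by one. Here and in the rest of the induction $C$ is independent of $c$.

The right-hand side of Eq.~(\ref{key}) is at most $C\sqrt{\nb R/n_*}\le C\sqrt R$. It remains to estimate the hopping terms in $[H,X]$.

(i) The hopping within the sites $1,\dots,l$ has norm at most $J(R+1)$ on the relevant states. It contributes at most $CR/\sqrt{n_*}\le C\sqrt R$.

(ii) The bond $(l,l+1)$ has matrix elements at most $C\sqrt{Rn}$ on these states. It contributes at most $C\sqrt R$.

(iii) The bond $(l+1,l+2)$ gives $[a_{l+1}^\dagger,X]a_{l+2}$ and $[a_{l+1},X]a_{l+2}^\dagger$. The matrix elements of $[a^\#_{l+1},X]$ are at most $C/n$ and vanish for $n<n_*$. Restricted to $2^in_*\le n<2^{i+1}n_*$, this commutator is an $(l+1,k+2,2^{i+2}n_*)$-shift of norm at most $C/(2^in_*)$. By the induction hypothesis the sum over $i\ge0$ contributes at most $CC_*\sqrt{k/n_*}\le CC_*/\sqrt c$.

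Altogether $|\langle Oa^\#_{l+1}\rangle|\le C\sqrt{ckR}+CC_*/\sqrt c$. We fix $c$ so that $C/\sqrt c\le\frac12$, and then take $C_*=\max(2C\sqrt c,\sqrt3)$. This closes the induction and proves Eq.~(\ref{shift}).

\emph{Cutoff on the first site.} Put
\begin{equation}
R=\lceil3\nb\ln\nb\rceil\;,\qquad y=1+\frac1{2\nb}\;,\qquad \psi(n)=(1-y^{\,n-R})_+\;.
\end{equation}
Then $\psi(n)=0$ for $n\ge R$, $|\nabla\psi|\le1/(2\nb)$, and $y^{-R}\le1/\nb$. Equation~(\ref{abel}) for the bounded observable $\sum_{0\le n<n_1}\psi(n)$ gives
\begin{equation}
\gamma\langle\beta(n_1)\rangle\le J|\langle X_\psi\rangle|+\lambda R\;,\qquad
\beta(n)=\nb(n+1)\psi(n)-(\nb+1)n\psi(n-1)\;.
\end{equation}
From $1-\psi(n)\le y[1-\psi(n-1)]$ we get
\begin{equation}
\nb-n-\beta(n)\le\tfrac12[1-\psi(n-1)](2\nb+1-n)\le(\nb+\tfrac12)\,y^{2\nb-R}\le C\;.
\end{equation}
For small $\lambda$, therefore,
\begin{equation}
\label{step1}
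j\le j_1\le J|\langle X_\psi\rangle|+C\;.
\end{equation}
We choose an integer $b\ge1$ with $4E_{\max}/|U|\le b\le\nb$, and split $\psi$ into the nonresonant part $\psi_{\rm nr}=\psi(n_1)\theta(|m|/b)$ and the resonant part $\psi_{\rm r}=\psi-\psi_{\rm nr}$.

\emph{Nonresonant hops.} As in the first step of the perturbation scheme of Ref.~\cite{Bols}, we write $X_{\psi_{\rm nr}}=[H_0,X_f]$ with $f=\psi_{\rm nr}/\Omega$. Let $\mu=|m|+b$. On the relevant states $n_1\le R$ and $n_2\le R+\mu$, and
\begin{equation}
|f|\le\frac C\mu\;,\qquad |\nabla_2f|\le\frac C{\mu^2}\;,\qquad
|\nabla_1f|\le\frac C{\mu^2}+\frac C{\nb\mu}\;.
\end{equation}
By Eq.~(\ref{comm}), the right-hand side of Eq.~(\ref{key}) and the commutator of $X_f$ with the first bond are both bounded by
\begin{equation}
C\sup_{\mu\ge b}\,(R+\mu)\Big(\frac R{\mu^2}+\frac R{\nb\mu}\Big)\le C\frac{R^2}{b^2}\;.
\end{equation}
The second bond gives $[a_2^\dagger,X_f]a_3$ and $[a_2,X_f]a_3^\dagger$, where the matrix elements of $[a_2^\#,X_f]$ are at most $C\sqrt R(R+\mu)/\mu^2$. Restricted to $n_2<2R$, this commutator is a $(2,3,3R)$-shift of norm at most $CR^{3/2}/b^2$. Restricted to $2^iR\le n_2<2^{i+1}R$ with $i\ge1$, it is a $(2,3,2^{i+2}R)$-shift of norm at most $C2^{-i}R^{-1/2}$. Applying Eq.~(\ref{shift}) and summing over $i$, we obtain
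\begin{equation}
\label{step2}
|\langle X_{\psi_{\rm nr}}\rangle|\le CR^2/b^2\;.
\end{equation}

\emph{Resonant hops.} Let $\Pi$ project on the states with $n_1\le R$ and $|m|\le2b$. The Cauchy-Schwarz inequality gives
\begin{equation}
|\langle X_{\psi_{\rm r}}\rangle|\le\tfrac12\langle a_1^\dagger\psi_{\rm r}a_1+a_2^\dagger\psi_{\rm r}a_2\rangle\le\langle n_1\Pi\rangle+b\;.
\end{equation}
For a bounded function $h(n_1,n_2)$ that vanishes at large $n_1$, the definition of $\Lambda$ gives
\begin{equation}
(\nb+1)\big\langle n_1[h(n_1,n_2)-h(n_1-1,n_2)]\big\rangle=\langle(n_1-\nb)h\rangle-\Tr\Lambda a_1^\dagger h\;.
\end{equation}
Take $h=s(m)[1-\theta(n_1/R)]$, where $s(m)$ counts the integers $m'\le m$ with $|m'|\le2b$. Then $0\le h\le4b+1$, and the operator averaged on the left is at least $n_1\Pi-2(4b+1)$. By Eq.~(\ref{Lambda}) and $\langle n_1\rangle\le2\nb$, the right-hand side is at most $Cb\sqrt{\nb R}$. Hence
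\begin{equation}
\label{step3}
|\langle X_{\psi_{\rm r}}\rangle|\le Cb\sqrt{R/\nb}\;.
\end{equation}

Equations~(\ref{step1}), (\ref{step2}), and (\ref{step3}) give $j\le C(R^2/b^2+b\sqrt{R/\nb})$. The choice $b=\lceil R^{1/2}\nb^{1/6}\rceil$ is admissible for large $\nb$ and yields $j\le CR\nb^{-1/3}$, which is Eq.~(\ref{block}).

\end{document}
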